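\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PBT}{\mathcal{PT}}
\newcommand{\VPBT}{\mathcal{VT}}
\newcommand{\pbt}{\mathit{PT}}
\newcommand{\tnf}[1]{\mathrm{nf}(#1^*)}
\newcommand{\mcoef}[1]{\mathrm{m}(#1)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tow}{\mathrm{tow}}

\title{On the Stability of the Taylor Expansion\\ of Probabilistic $\lambda$-terms}
\author{Claude}
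\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dal Lago and Leventis proved that two probabilistic $\lambda$-terms have the
  same B\"ohm tree exactly when they have the same Taylor normal form. We
  strengthen this equivalence into an estimate between distances, valid for
  all terms and optimal up to absolute constants: recovering a B\"ohm tree to
  precision $4^{-j}$ takes resource terms whose size is a tower of
  exponentials of height about $j$. We also determine the size needed at each
  fixed depth, and we show that finite trees are separated by resource terms
  of linear size.
\end{abstract}

\section{Introduction}

The $\lambda$-calculus has two main theories of approximation. The older one
truncates the B\"ohm tree of a term. The other one comes from linear logic, and
expands the term into a linear combination of resource terms, in which
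functions receive finite \emph{bags} of arguments and use each of them once.
Ehrhard and Regnier~\cite{ER06,ER08} showed that normalising this Taylor
expansion yields the expansion of the B\"ohm tree. For pure terms, going back
from the expansion to the tree costs nothing, since every node is witnessed by
a resource term no larger than the path leading to it.

Dal Lago and Leventis~\cite{DL19} carried this correspondence over to the
\emph{probabilistic} $\lambda$-calculus. Their main theorem says that $M$ and
$N$ have the same probabilistic B\"ohm tree~\cite{L18} if and only if their
Taylor normal forms $\tnf M$ and $\tnf N$ are equal. The hard direction relies
on a testing theorem for labelled Markov processes~\cite{BMOW05}. It assumes
that infinitely many real coefficients are exactly equal, and it gives no bound
on the size of a resource term telling two trees apart.

What remains of the theorem if only \emph{finitely many} coefficients are
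known, or if they are known only \emph{approximately}? We give a sharp answer.
Let $\delta(M,N)$ be the largest difference between corresponding Taylor
coefficients, a resource term of size $n$ having weight $2^{-n}$. Let $d(M,N)$
be the Kantorovich distance between the B\"ohm trees, discounted in the same
way. On pure terms these two distances are equal. For arbitrary probabilistic
terms having $f$ free variables altogether, we prove that
\begin{equation}\label{eq:main}
  \delta(M,N)\;\le\; d(M,N)\;\le\;
  C\cdot 4^{\,\log^* f\,-\,\log^*(1/\delta(M,N))},
\end{equation}
where $\log^*$ is the iterated logarithm and $C$ is an absolute constant. The
theorem of~\cite{DL19} is the case in which one of the distances is zero. Our
main result, Theorem~\ref{thm:main}, adds that the upper bound, capped at $1$,
is \emph{optimal} up to an absolute constant, for every $f$ and at every scale.

Two more results complete the picture. The first one concerns trees of depth
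$\ell$ over a finite set of node labels, with no discount at all. Let $D$ be
the number of labels times their largest arity. The size of the resource terms
which are necessary and sufficient to determine such a tree within
$\varepsilon$ is
\[
  \Theta(\varepsilon^{-1})\ \text{ for }\ell=2,\qquad
  \Theta(\varepsilon^{-D-1})\ \text{ for }\ell=3,\qquad
  \exp_{\ell-3}\bigl(\Theta(\varepsilon^{-D})\bigr)\ \text{ for }\ell\ge4,
\]
where $\exp_j$ is the $j$-fold exponential (Theorem~\ref{thm:depth}). The tower
is thus not caused by the discount. The second result says that distinct
\emph{finite} trees of sizes $n_1$ and $n_2$ are separated by a resource term
of size at most $n_1+n_2$. If only the first tree is finite, then size $3n_1$
suffices, unless a term with bags of at most one element already separates
them. Both constants are optimal (Theorem~\ref{thm:finite}).

How does this compare with what is known? The full abstraction theorems of
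Clairambault and Paquet~\cite{CP18} and of Leventis and Pagani~\cite{LP19} are
extensional relatives of~\cite{DL19}, and they also concern exact equality.
Maestracci and Pistone~\cite{MP24} presented the Taylor expansion of
\emph{pure} terms as an isometry, for suitable partial metrics, and our
equality $\delta=d$ on pure terms is a variant of their result. We know of no
earlier rate in the probabilistic case. Kantorovich distances are standard for
probabilistic transition systems~\cite{DGJP04,BW05}. The two halves
of~\eqref{eq:main} are modelled on the counting and inverse counting lemmas for
graph limits~\cite{BCLSV08}. B\"oker~\cite{B21} obtained such lemmas for tree
densities by compactness.

A single layer of a B\"ohm tree gives rise to a moment problem, and this case
is well understood in statistics. Our rate at depth $2$ is the usual
consequence of Jackson's theorem (see~\cite{KV17}), and is included for
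completeness. Vandermeulen and Scott~\cite{VS19} found how many moments
identify a finite mixture; Theorem~\ref{thm:finite} controls how such bounds
accumulate along a tree. Slow sampling rates for twice iterated Kantorovich
distances are studied in~\cite{CL24}. We also borrow three tools: graphs of
polynomials as almost disjoint sets~\cite{NW94}, Shamir's secret
sharing~\cite{S79}, and Newman and Shapiro's idea of approximating by positive
kernels on spheres~\cite{NS64}.

Section~\ref{sec:basics} defines trees and distances, and
Section~\ref{sec:finite} deals with finite trees. Section~\ref{sec:tools}
develops the constructions behind our upper and lower bounds. They are applied
to trees of bounded depth in Section~\ref{sec:depth}, and to arbitrary terms in
Section~\ref{sec:main}, which does not depend on Sections~\ref{sec:finite}
and~\ref{sec:depth}.

\subsection*{The Tower, Informally}
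Consider $M=x\,(y\oplus z)$ and $N=(x\,y)\oplus(x\,z)$, where the choices are
fair. The resource term $\langle x\rangle[y]$ has coefficient $\frac12$ in both
expansions. On the other hand $\langle x\rangle[y,z]$ has coefficient $\frac14$
in the first and $0$ in the second. A bag with $k$ elements amounts to running
the \emph{same} argument $k$ times independently, and here two runs are needed
to find out where the choice is made.

Now replace $y$ and $z$ with $R$ trees which are far from each other. A number
of runs polynomial in $R$ is sufficient to learn a distribution over these
trees, and it is also necessary. Moreover, exponentially many such
distributions are again far from each other. Putting them under $x$ gives an
exponentially larger family of trees, one level deeper, and the construction
can be repeated. Each round uses one variable and one application, so it is
discounted by $\frac14$. This is where $4^{-\log^*}$ comes from.

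\subsection*{Notations}
We let $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and $\tow(j)=\exp_j(1)$.
The number $\log^*x$ is the least $j\ge0$ such that $\tow(j)\ge x$, and
$\log^*(1/0)=\infty$. The total variation distance between probability
distributions is $\TV(\alpha,\beta)=\frac12\sum_x|\alpha(x)-\beta(x)|$. A
subset of a metric space is \Def{$\eta$-separated} if its distinct elements are
at distance at least $\eta$. It is an \Def{$\eta$-net} if every point is within
$\eta$ of one of its elements. Sums and products over a multiset take
multiplicities into account.

\section{Probabilistic B\"ohm Trees and Their Taylor Coefficients}\label{sec:basics}
\subsection{The Basics}
Probabilistic $\lambda$-terms are given by
$M,N::=x\mid\lambda x.M\mid M\,N\mid M\oplus_pN$, where $p\in[0,1]$. Variables
are read as de Bruijn indices. The \Def{shape} of a head normal form
$\lambda x_1\dots x_n.y\,M_1\dots M_m$ is then a triple of natural numbers
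$a=(n,y,m)$, with \Def{arity} $m$ and \Def{size} $|a|=n+m+1$. We write this
head normal form as $a(M_1,\dots,M_m)$.

\begin{definition}
  Let $\VPBT_0=\emptyset$, let $\PBT_\ell$ be the set of countably supported
  subprobability distributions on $\VPBT_\ell$, and let $\VPBT_{\ell+1}$ be the
  set of all $a(T_1,\dots,T_m)$ with $a$ of arity $m$ and $T_j\in\PBT_\ell$.
  These sets increase with $\ell$. A \Def{tree} is an element of some
  $\PBT_\ell$, and a \Def{value tree} is an element of some $\VPBT_\ell$.
\end{definition}

The zero distribution is written $\bot$, and a value tree is identified with
its Dirac distribution. We also regard $T\in\PBT_\ell$ as a \emph{probability}
distribution on $\VPBT_\ell^\bot=\VPBT_\ell\cup\{\bot\}$, by giving the missing
mass to $\bot$. The support of a tree will always consist of value trees only.

The \Def{B\"ohm tree} of $M$ is the sequence of its approximants
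$\pbt_\ell(M)\in\PBT_\ell$. Here $\pbt_0(M)=\bot$, and $\pbt_{\ell+1}(M)$ is the
image of the distribution of the results of the head reduction of $M$ under
$a(M_1,\dots,M_m)\mapsto a(\pbt_\ell(M_1),\dots,\pbt_\ell(M_m))$.

A tree is \Def{over $f$ variables} if, for each $a(T_1,\dots,T_m)$ in its
support with $a=(n,y,m)$, we have $y<f+n$ and the $T_j$ are over $f+n$
variables. If two terms have at most $f$ free variables altogether, we number
these so that all their approximants are over $f$ variables. A tree is
\Def{finite} if all the distributions in it have finite support. Writing
distributions as nested choices, and $\bot$ as a closed diverging term, turns a
finite tree $T$ into a term $M$ with $\pbt_\ell(M)=T$ for all large $\ell$.

\begin{definition}
  A (normal) \Def{resource term} is $s=a(b_1,\dots,b_m)$, where $a$ has arity
  $m$ and the \Def{bags} $b_j$ are finite multisets of resource terms. Its
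  \Def{size} and its \Def{multinomial coefficient} are
  \[
    |s|=|a|+\sum_j\sum_{u\in b_j}|u|,\qquad\qquad
    \mcoef s=\prod_j\prod_{u} b_j(u)!\;\mcoef u^{b_j(u)},
  \]
  where $b_j(u)$ is the multiplicity of $u$ in $b_j$. Its \Def{depth} is one
  plus the largest depth of an element of its bags, and is $1$ if they are
  empty. It is \Def{affine} if every bag occurring in it has at most one
  element. We write $a^\emptyset$ for $a([\,],\dots,[\,])$.
\end{definition}

The cardinalities of all the bags in $s$ add up to at most $|s|$, so
$\mcoef s\le|s|!$. If $s$ is affine then $\mcoef s=1$.

\begin{definition}
  The \Def{pairing} $\pair Ts\in[0,1]$ is defined by
  \[
    \pair Ts=\sum_tT(t)\pair ts,\qquad\qquad
    \pair{a(T_1,\dots,T_m)}{a(b_1,\dots,b_m)}=\prod_j\prod_{u\in b_j}\pair{T_j}u,
  \]
  and $\pair ts=0$ if $t=\bot$ or if $t$ and $s$ have different shapes. The
  trees $T$ and $U$ \Def{agree} on $s$ if $\pair Ts=\pair Us$. Otherwise $s$
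  \Def{separates} them.
\end{definition}

The only result we need from~\cite{DL19} is the commutation theorem
(Theorem~5.1 of the long version, see also its Proposition~7.1), which comes
before injectivity. Coefficient by coefficient, it reads as follows.

\begin{theorem}[\cite{DL19}]\label{thm:comm}
  If $s$ has depth at most $\ell$, then the coefficient of $s$ in the Taylor
  normal form of $M$ is $\tnf M_s=\pair{\pbt_\ell(M)}s/\mcoef s$.
\end{theorem}

If instead the depth of $s$ exceeds $\ell$, then $\pair Ts=0$ for every
$T\in\PBT_\ell$. Hence, for all $\ell$ and $s$,
\begin{equation}\label{eq:coef}
  |\pair{\pbt_\ell(M)}s-\pair{\pbt_\ell(N)}s|\le|s|!\;|\tnf M_s-\tnf N_s|.
\end{equation}

\subsection{Distances}
A \Def{weight} is a function $w$ from shapes to $(0,1]$. The weight of a value
tree is that of its shape, and $w(\bot)=0$.

\begin{definition}
  The distance $d_w$ is defined on $\VPBT_\ell^\bot$ and $\PBT_\ell$ by
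  induction on $\ell$:
  \begin{align*}
    d_w(a(T_1,\dots,T_m),a(U_1,\dots,U_m))&=w(a)\max\nolimits_jd_w(T_j,U_j)
      &&\text{(which is $0$ if $m=0$)},\\
    d_w(t,t')&=\max(w(t),w(t'))&&\text{for all other }t,t'\in\VPBT_\ell^\bot,\\
    d_w(T,U)&=\inf\Ex\,d_w(t,t'),
  \end{align*}
  where the infimum ranges over the couplings $(t,t')$ of $T$ and $U$. We write
  $d$ when $w(a)=2^{-|a|}$, and $\kappa$ when $w=1$.
\end{definition}

By induction, and by the basic properties of Kantorovich
distances~\cite[Chapter~6]{V09}, $d_w$ is a metric bounded by $1$, and it does
not depend on $\ell$. We have $d_w(T,U)\le\TV(T,U)$, and
$d_w(T,U)\ge\eta\,\TV(T,U)$ if $T$ and $U$ are concentrated on one
$\eta$-separated set. By Kantorovich duality, $d_w(T,U)$ is the supremum of
$|\Ex_Tg-\Ex_Ug|$ over the $1$-Lipschitz functions $g$.

\begin{definition}
  The \Def{B\"ohm distance} and the \Def{Taylor distance} between two terms are
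  \[
    d(M,N)=\sup_\ell d(\pbt_\ell(M),\pbt_\ell(N)),\qquad
    \delta(M,N)=\sup_s2^{-|s|}\,|\tnf M_s-\tnf N_s|.
  \]
\end{definition}

They vanish exactly when the B\"ohm trees, respectively the Taylor normal
forms, are equal. Large shapes are close to $\bot$ for $d$. Any distance
controlled by $\delta$ must behave in this way, because the Taylor normal form
of $\lambda x_1\dots x_n.x_1$ tends to $0$ as $n$ grows.

\begin{proposition}\label{prop:easy}
  For all terms, $\delta(M,N)\le d(M,N)$. For pure terms, $\delta(M,N)=d(M,N)$.
\end{proposition}
\begin{proof}
  We show by induction on $s=a(b_1,\dots,b_m)$ that $\pair\cdot s$ is
  $2^{|s|}$-Lipschitz on value trees and $\bot$, hence on trees. If neither $t$
  nor $t'$ has shape $a$, both pairings vanish. If exactly one does, then
  $d(t,t')\ge2^{-|a|}$, which suffices. If both do, comparing the two products
  factor by factor bounds their difference by
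  $\sum_j\sum_{u\in b_j}2^{|u|}\cdot2^{|a|}d(t,t')\le2^{|s|}d(t,t')$.
  Theorem~\ref{thm:comm} now gives $\delta\le d$.

  If $T\ne U$ are approximants of pure terms, there is an affine $s$ with
  $|\pair Ts-\pair Us|=1$ and $2^{-|s|}=d(T,U)$. If the roots differ, take
  $a^\emptyset$ for a root shape $a$ of least size. Otherwise, take by
  induction a witness for an argument attaining the maximum, put it in the
  corresponding bag, and leave the other bags empty. Thus $d\le\delta$.
\end{proof}

\section{Separating Finite Trees}\label{sec:finite}
The \Def{size} of a finite tree is given by
$\size{a(T_1,\dots,T_m)}=|a|+\sum_j\size{T_j}$, and by letting $\size T$ be the
sum of the sizes of the elements of the support of $T$. For a finite set $E$ of
finite value trees, $\size E$ is likewise the sum of their sizes. We start from
two classical facts about moments.

\begin{lemma}\label{lem:moments}
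  Let $I$ be a finite set.
  \begin{enumerate}
  \item A nonzero signed measure on $k$ points of $[0,1]^I$ has a nonzero
    moment of degree less than $k$.
  \item Two finite positive measures on $[0,1]^I$ with the same moments up to
    degree $2k$ are equal, provided one of them is concentrated on $k$ points.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each of $k$ points is isolated from the others by a product of $k-1$ affine
  functions, which gives the first claim. For the second, integrating
  $\prod_v\|x-v\|_2^2$, where $v$ ranges over the $k$ points, shows that the
  other measure is concentrated on them too. Then the first claim applies.
\end{proof}

Fix a shape $a$ of arity $m$, and a finite set $I$ of pairs $(j,e)$, where
$1\le j\le m$ and $e$ is a finite value tree. A value tree $a(T_1,\dots,T_m)$
such that $T_j(e)=0$ for $(j,e)\notin I$ can be identified with the point
$x=(T_j(e))_{(j,e)\in I}$ of $[0,1]^I$. Let $\mu$ be a finite signed measure on
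such trees which has a nonzero moment. Its \Def{order} $r$ is the least degree
of such a moment. An index $i\in I$ is \Def{active} if $x_i$ divides a monomial
of degree $r$ with nonzero integral. In this case the measure $x_i\mu$ has
order $r-1$. We let $E_j=\{e\mid(j,e)\text{ is active}\}$.

\begin{lemma}\label{lem:active}
  Suppose that for each $j$ the vectors $(\pair eu)_{e\in E_j}$ with
  $|u|\le\size{E_j}$ span $\Real^{E_j}$. Then $\int\pair ts\,d\mu(t)\ne0$ for
  some $s$ of shape $a$ such that $|s|\le|a|+r\sum_j\size{E_j}$.
\end{lemma}
\begin{proof}
  If $r=0$, take $a^\emptyset$. Otherwise, the map sending $r$ linear forms
  $L_1,\dots,L_r$ on $\Real^I$ to $\int L_1\cdots L_r\,d\mu$ is multilinear and
  nonzero, and it only depends on their coefficients at active indices. The
  quantity $\pair{T_j}u$ is the linear form $\sum_e\pair eu\,x_{(j,e)}$. By
  hypothesis, the active parts of these forms, for $|u|\le\size{E_j}$, span all
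  the forms in the active variables. Hence some product
  $\pair{T_{j_1}}{u_1}\cdots\pair{T_{j_r}}{u_r}$ of them has nonzero integral.
  Build $s$ by putting each $u_i$ in the bag of index $j_i$.
\end{proof}

The factors $r$ could multiply along the depth. They are compensated by the
following observation: if $r$ resources are needed, then every active subtree
occurs at least $r$ times.

\begin{proposition}\label{prop:span}
  For every finite set $E$ of finite value trees, the vectors
  $(\pair es)_{e\in E}$ with $|s|\le\size E$ span $\Real^E$.
\end{proposition}
\begin{proof}
  We show by induction on $\size E$ that no nonzero signed measure on $E$
  annihilates all these vectors. Given such a measure, let $\mu$ be a nonzero
  restriction of it to one shape $a$. Let $I$ consist of the pairs $(j,e)$ such
  that $e$ is in the support of the $j$-th argument of an element of $E$ of
  shape $a$. By Lemma~\ref{lem:moments}, $\mu$ has an order $r$. If $i=(j,e)$
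  is active, then $x_i\mu$ has order $r-1$, so it has at least $r$ atoms by the
  same lemma. Thus $e$ is in the support of the $j$-th argument of at least $r$
  elements of $E$ of shape $a$. It follows that
  $r\sum_j\size{E_j}\le\size E-|a|$. The induction hypothesis applies to the
  $E_j$, and Lemma~\ref{lem:active} concludes.
\end{proof}

\begin{theorem}\label{thm:finite}
  Let $T\ne U$ be trees, with $T$ finite.
  \begin{enumerate}
  \item If $U$ is finite, they are separated by a resource term of size at most
    $\size T+\size U$.
  \item In any case, they are separated by a resource term which is affine or
    has size at most $3\size T$.
  \end{enumerate}
  Neither bound can be multiplied by a constant smaller than $1$.
\end{theorem}
\begin{proof}
  The first claim is Proposition~\ref{prop:span} for the union of the supports.

  For the second, we prove by induction on $\ell$ that $T,U\in\PBT_\ell$ are
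  equal if they agree on all the terms in question. The case $\ell=0$ is
  trivial. Let $\alpha$ and $\beta$ be the restrictions of $T$ and $U$ to a
  shape $a$. They have the same mass, thanks to $a^\emptyset$, so we may assume
  $\alpha\ne0$. Let $\bar T_j=\sum\alpha(a(T_1,\dots,T_m))\,T_j$, and define
  $\bar U_j$ from $\beta$ in the same way. Then
  $\size{\bar T_j}\le\size T-|a|$, and $\pair{\bar T_j}u$ is the pairing of $T$
  with $a([\,],\dots,[u],\dots,[\,])$, and similarly for $U$. The induction
  hypothesis gives $\bar T_j=\bar U_j$. Therefore both $\alpha$ and $\beta$ are
  measures on $[0,1]^I$, where $I$ is the finite set of the $(j,e)$ with $e$ in
  the support of $\bar T_j$.

  Suppose $\mu=\alpha-\beta\ne0$. By Lemma~\ref{lem:moments}, $\mu$ has an
  order $r$. Let $i$ be active, and let $k\ge1$ be the number of atoms of
  $x_i\alpha$. As $x_i\alpha-x_i\beta$ has order $r-1$, the same lemma gives
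  $r-1\le2k$, whence $r\le3k$. Counting occurrences as before, we get
  $r\sum_j\size{E_j}\le3(\size T-|a|)$. Proposition~\ref{prop:span} and
  Lemma~\ref{lem:active} yield a separating term of size at most $3\size T$, a
  contradiction.

  For optimality, let $e$ be a shape of arity $0$ and size $\sigma$, and let
  $a$ be a shape of arity $1$ and size $2$. Given $r\ge1$, let $T$ and $U$ be
  the sums of $2^{1-r}\binom ri\,a(\frac ir\,e)$ over the even and the odd
  $i\in\{0,\dots,r\}$, respectively. Only the terms $a([e,\dots,e])$ can
  separate them. With $k$ copies of $e$, the difference is
  $2^{1-r}\sum_i(-1)^i\binom ri(i/r)^k$, which vanishes for $k<r$. So
  separating terms have size at least $r\sigma+2$, while
  $\size T+\size U=r\sigma+2r+2$. For $r=3$ no separating term is affine, and
  $\size T=\sigma+4$. Now let $\sigma$ grow.
\end{proof}

By~\eqref{eq:coef}, a resource term which separates $\pbt_\ell(M)$ from
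$\pbt_\ell(N)$ has different coefficients in $\tnf M$ and $\tnf N$. The second
claim thus applies to any term $N$, whether its B\"ohm tree is finite or not.

\section{Samplers and Separated Sets}\label{sec:tools}
In this section the weight $w$ is arbitrary.

\subsection{Implementing Samplers as Resource Terms}
To bound a distance from above, we replace a value tree with a random
approximation whose law can be read off finitely many pairings.

\begin{definition}
  Let $Z$ consist of $\bot$ and some value trees. A \Def{sampler} $K$ on $Z$ is
  given by a finite set of \Def{outputs}, which are value trees or $\bot$, and
  by a finite expression $K_x=c_x+\sum_sc_{x,s}\pair\cdot s$ for each output
  $x$, such that $(K_x(t))_x$ is a probability distribution for all $t\in Z$.
  Its \Def{error} at $t$ is $\sum_xK_x(t)\,d_w(t,x)$, and its error is the
  supremum of these numbers over $Z$. Its \Def{degree} is the largest $|s|$
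  occurring in the expressions. Its \Def{norm} is
  $\sum_x(|c_x|+\sum_s|c_{x,s}|)$, which is at least $1$.
\end{definition}

If $T$ is concentrated on $Z$, let $KT$ be the law of the output when $t$ is
drawn from $T$. Then $(KT)(x)=c_x+\sum_sc_{x,s}\pair Ts$, and $d_w(T,KT)$ is at
most the error of $K$. Since $d_w(KT,KU)\le\TV(KT,KU)$, we obtain the
following.

\begin{lemma}\label{lem:use}
  If $Z$ has a sampler of error $\eta$, degree $S$ and norm $A$, then for all
  $T,U$ concentrated on $Z$,
  \[ d_w(T,U)\le2\eta+A\sup_{|s|\le S}|\pair Ts-\pair Us|. \]
\end{lemma}

Samplers can be built one layer at a time.

\begin{lemma}\label{lem:step}
  Let $k\ge1$ and let $H$ be a finite set of shapes of size at most $\sigma$.
  For each $a\in H$ of positive arity, let $K^a$ be a sampler on a set $Z_a$,
  with error at most $\eta_a$, at most $R$ outputs, degree at most $S$ and norm
  at most $A$. Let $Z$ consist of $\bot$, of the value trees whose shape is not
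  in $H$, and of the $a(T_1,\dots,T_m)$ with $a\in H$ and all $T_j$
  concentrated on $Z_a$. Then there is a sampler on $Z$ such that:
  \begin{enumerate}
  \item it sends $\bot$ and the value trees with shape outside $H$ to $\bot$;
  \item on trees of shape $a\in H$ its error is $0$ if $a$ has arity $0$, and
    at most $w(a)\bigl(\eta_a+\frac\sigma2\sqrt{R/k}\bigr)$ otherwise;
  \item it has at most $1+|H|R^{k\sigma}$ outputs, degree at most
    $\sigma+k\sigma S$ and norm at most $1+2|H|A^{k\sigma}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Given $t=a(T_1,\dots,T_m)$ with $a\in H$, draw $x_{j,1},\dots,x_{j,k}$ from
  $K^aT_j$ for each $j$, all independently. Output
  $a(\hat T_1,\dots,\hat T_m)$, where $\hat T_j$ is the empirical distribution
  of $x_{j,1},\dots,x_{j,k}$. The variance of $\hat T_j(x)$ is at most
  $(K^aT_j)(x)/k$, so the Cauchy--Schwarz inequality gives
  \[
    \Ex\,\TV(\hat T_j,K^aT_j)\le\tfrac12\sum_x\sqrt{(K^aT_j)(x)/k}\le\tfrac12\sqrt{R/k}.
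  \]
  The error bound follows from
  $\max_jd_w(T_j,\hat T_j)\le\eta_a+\sum_j\TV(\hat T_j,K^aT_j)$ and
  $m\le\sigma$.

  There are at most $R^{km}$ possible draws, and the probability of each is
  $\prod_{j,i}(K^aT_j)(x_{j,i})$. Expanding it gives a linear combination of
  products $\prod_j\prod_{u\in b_j}\pair{T_j}u$, where each $b_j$ has at most
  $k$ elements, all of size at most $S$. Such a product, even an empty one, is
  $\pair t{a(b_1,\dots,b_m)}$, and this pairing vanishes on other shapes and on
  $\bot$. Over all draws, the absolute values of the coefficients add up to at
  most $A^{km}$. Finally, take $K_\bot=1-\sum_{a\in H}\pair\cdot{a^\emptyset}$.
\end{proof}

\subsection{Hiding Trees from Small Bags}
For a shape $a$ of positive arity we abbreviate $a(T,\bot,\dots,\bot)$ as
$a(T)$. One construction serves both to enlarge a separated set and to hide a
difference from small resource terms.

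\begin{lemma}\label{lem:code}
  Let $h\ge4$ be a power of two, let $P$ be an $\eta$-separated set of at least
  $h^4$ value trees, and let $a$ have positive arity. Put
  $\eta'=w(a)(1-1/h)\eta$. Consider the value trees $a(T)$, where $T$ is
  uniform on $h^2$ elements of $P$.
  \begin{enumerate}
  \item They include an $\eta'$-separated set of $(2^h)^4$ elements.
  \item There are two distributions, each uniform on $h^{2h}$ of them, which
    are at distance at least $\eta'$ and agree on all resource terms whose bags
    have at most $h$ elements.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\mathbb F$ be the field with $q=h^2$ elements, and pick distinct
  $t_{z,v}\in P$ for $(z,v)\in\mathbb F^2$. For a polynomial $g$ over
  $\mathbb F$ of degree at most $h$, let $T_g$ be uniform on
  $\{t_{z,g(z)}\mid z\in\mathbb F\}$. Distinct polynomials $g,g'$ coincide in
  at most $h$ points, so $\TV(T_g,T_{g'})\ge1-1/h$. Hence the
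  $q^{h+1}\ge16^h$ trees $a(T_g)$ are $\eta'$-separated.

  For $c\in\{0,1\}$, let $U_c$ be the law of $a(T_g)$ when $g$ is uniform among
  the $q^h$ polynomials whose coefficient of degree $h$ is $c$. The supports
  are disjoint, so $d_w(U_0,U_1)\ge\eta'$. Both pairings with $s$ vanish unless
  $s=a([u_1,\dots,u_k],[\,],\dots,[\,])$, and then
  \[
    \pair{U_c}s=q^{-k}\sum_{z_1,\dots,z_k\in\mathbb F}
    \Ex_g\prod_{i=1}^k\pair{t_{z_i,g(z_i)}}{u_i}.
  \]
  By interpolation, the values of $g$ at any $h$ distinct points are
  independent and uniform, whatever $c$ is. So this number does not depend on
  $c$ when $k\le h$.
\end{proof}

We also use the following form of Radon's lemma.

\begin{lemma}\label{lem:radon}
  Let $P$ be a finite $\eta$-separated set of more than $k+1$ value trees. For
  any $k$ real functions on $P$, there are two probability distributions on
  $P$, at distance at least $\eta$, which give each function the same
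  expectation.
\end{lemma}
\begin{proof}
  Some nonzero signed measure on $P$ annihilates these functions and the
  constants. Its positive and negative parts have the same mass and disjoint
  supports. Normalise them.
\end{proof}

\section{Trees of Bounded Depth}\label{sec:depth}
Fix a finite set $\Sigma$ of shapes, with largest arity $m\ge1$, and let
$D=m|\Sigma|$. In this section only, all the shapes in a tree belong to
$\Sigma$, and the distance is the undiscounted one, $\kappa$. Positive
constants, written $c$ and $C$ or left implicit, may depend on $\Sigma$ and on
the depth, and $\varepsilon>0$ is small.

\begin{definition}
  The number $n_\ell(\varepsilon)$ is the least $n$ such that
  $\kappa(T,U)\le\varepsilon$ whenever $T,U\in\PBT_\ell$ agree on all resource
  terms of size at most $n$.
\end{definition}

A tree $T\in\PBT_1$ is given by the $|\Sigma|$ numbers $\pair T{a^\emptyset}$,
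so $n_1$ is bounded. On $\PBT_1$ we have $\kappa=\TV$. Using these coordinates
for each argument, and padding with zeros, the elements of $\VPBT_2$ of shape
$a$ form a convex set $V_a\subseteq[0,1]^D$. On it, $\kappa$ is within constant
factors of the Euclidean distance. If $a$ has arity $m$, then $V_a$ has
nonempty interior. A nonzero monomial of degree $n$ on $V_a$, extended by $0$
to $\VPBT_2^\bot$, is $\pair\cdot s$ for some $s$ of size $O(n+1)$.

\subsection{Counting Trees}
We freely use the inequality $\exp_j(x)^2\le\exp_j(2x)$, valid for $j,x\ge1$.

\begin{lemma}\label{lem:entropy}
  For $\ell\ge3$, the space $\VPBT_\ell^\bot$ has an $\varepsilon$-net of at
  most $\exp_{\ell-2}(C\varepsilon^{-D})$ elements, and an
  $\varepsilon$-separated set of at least $\exp_{\ell-2}(c\varepsilon^{-D})$
  finite value trees.
\end{lemma}
\begin{proof}
  We may lose constant factors in $\varepsilon$. Each $V_a$ has an
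  $\varepsilon$-net of $O(\varepsilon^{-D})$ points. Since $V_a$ is connected,
  joining the points of the net at distance at most $2\varepsilon$ gives a
  connected graph. Walk around a spanning tree of each graph, concatenate the
  walks, and append copies of $\bot$. This lists an $\varepsilon$-net
  $z_1,\dots,z_Q$ of $\VPBT_2^\bot$, with repetitions, such that
  $1/\varepsilon\le Q\le C\varepsilon^{-D}$ and all but $|\Sigma|$ steps have
  length at most $2\varepsilon$.

  Move a distribution to this list, at cost $\varepsilon$, and round its
  cumulative masses down to multiples of $1/Q$. The rounding carries mass at
  most $1/Q$ across each step, so it costs at most $2\varepsilon+|\Sigma|/Q$.
  There are at most $\binom{2Q-1}Q\le4^Q$ results. Hence $\VPBT_3^\bot$ has an
  $O(\varepsilon)$-net of at most $1+|\Sigma|4^{Qm}$ points. Given an
  $O(\varepsilon)$-net of $\VPBT_\ell^\bot$ of at most $R$ points, with
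  $R\ge1/\varepsilon$, rounding masses to multiples of $R^{-2}$ gives one of
  $\VPBT_{\ell+1}^\bot$ with at most $1+|\Sigma|(R^2+1)^{Rm}\le2^{R^2}$ points.
  The first claim follows by induction.

  Let $a$ have arity $m$. A grid in $V_a$ gives a $4\varepsilon$-separated set,
  which we arrange in $Q\ge c\varepsilon^{-D}$ pairs. A greedy choice gives
  $2^{cQ}$ binary words of length $Q$ at mutual Hamming distance at least
  $Q/4$. Each word selects one point in each pair. If $T$ is uniform on the
  selected points, the resulting trees $a(T)\in\VPBT_3$ are
  $\varepsilon$-separated. For the inductive step, Lemma~\ref{lem:code}(1) with
  the largest admissible $h$ turns $R$ trees which are $\eta$-separated into at
  least $2^{R^{1/4}}$ trees which are $\frac34\eta$-separated.
\end{proof}

\subsection{Polynomial Approximation}
Empirical distributions are too wasteful at depth $3$. There we estimate a
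distribution at all scales at once, using two lemmas of approximation theory.
For Jackson kernels and Bernstein's inequality we refer to~\cite{DL93}.

\begin{lemma}\label{lem:scales}
  For each $i\ge0$ there are $O(2^{iD})$ polynomials $\psi_{i,z}$ of degree
  $O(2^i)$, which are nonnegative and sum to $1$ on $[-1,1]^D$, with the
  following property. Every $1$-Lipschitz $g:[-1,1]^D\to[-1,1]$ can be written
  as $\sum_{i}\sum_zc_{i,z}\psi_{i,z}$ with $|c_{i,z}|\le C2^{-i}$.
\end{lemma}
\begin{proof}
  We work on the $D$-dimensional torus, with
  $F(\theta)=g(\cos\theta_1,\dots,\cos\theta_D)$. The product Jackson kernel
  $J_n$ is a nonnegative trigonometric polynomial of mean $1$, which is even
  and of degree at most $n$ in each variable. It satisfies
  $\|P-J_n*P\|_\infty\le C\,\mathrm{Lip}(P)/n$ for all Lipschitz $P$. Hence
  $F=\sum_iF_i$, where $F_0=J_1*F$ and $F_i=(J_{2^i}-J_{2^{i-1}})*F$ have
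  supremum norm $O(2^{-i})$.

  If $P$ has degree at most $2^i$ in each variable, Bernstein's inequality
  gives $\mathrm{Lip}(P)\le C2^i\|P\|_\infty$. So, for $n$ a large constant
  multiple of $2^i$, convolution with $J_n$ is within $\frac12$ of the identity
  on the space of these $P$. Therefore $F_i=J_n*P_i$ for some $P_i$ in this
  space with $\|P_i\|_\infty\le2\|F_i\|_\infty$. Averaging over the uniform
  grid $\Gamma$ with $2n+1$ points per variable computes exactly the mean of
  any trigonometric polynomial of degree at most $2n$ in each variable. Thus
  \[
    F_i(\theta)=\sum_{z\in\Gamma}P_i(z)\frac{J_n(\theta-z)}{|\Gamma|},
    \qquad\qquad1=\sum_{z\in\Gamma}\frac{J_n(\theta-z)}{|\Gamma|}.
  \]
  Average both identities over the sign changes of the coordinates of $\theta$.
  The left-hand sides do not change, and each fraction becomes a polynomial
  $\psi_{i,z}$ in $\cos\theta_1,\dots,\cos\theta_D$.
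\end{proof}

The next lemma adapts~\cite{NS64} to the simplex.

\begin{lemma}\label{lem:simplex}
  For all integers $Q\ge2$ and $L\ge1$ there is a random map $p\mapsto\hat p$
  on the probability vectors of length $Q$ such that
  $\Ex\|p-\hat p\|_1\le322/L$, and such that the law of $\hat p$ has a density,
  with respect to a fixed measure, which is a polynomial of degree at most $QL$
  in $p$.
\end{lemma}
\begin{proof}
  The formula
  $\varphi(\cos\theta)=(\sin(L\theta/2)/\sin(\theta/2))^{2Q}$ defines a
  polynomial $\varphi$ of degree $Q(L-1)$. Let $x=(\sqrt{p_i})_i$. Draw $y$ on
  the unit sphere of $\Real^Q$ with density proportional to
  $\varphi(x\cdot y)$, and put $\hat p=(y_i^2)_i$. The normalising constant
  does not depend on $x$. Averaging the density over the sign changes of $y$
  does not affect the law of $\hat p$, and it gives a polynomial which is even
  in each $x_i$, that is, a polynomial in $p$.

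  The angle $\theta\in[0,\pi]$ between $x$ and $y$ has density proportional to
  $\rho(\theta)=\varphi(\cos\theta)\sin^{Q-2}\theta$. We have
  $\rho(\theta)\ge(L/2)^{2Q}(\theta/2)^{Q-2}$ on $[0,1/L]$, so
  $\int\rho\ge16^{-Q}L^{Q+1}$. We also have
  $\rho(\theta)\le(\pi/\theta)^{2Q}\theta^{Q-2}$, so the integral of
  $\theta\rho(\theta)$ over $\theta\ge160/L$ is at most $16^{-Q}L^Q$. Hence
  $\Ex\,\theta\le161/L$. Finally
  $\|p-\hat p\|_1\le\|x-y\|_2\|x+y\|_2\le2\theta$.
\end{proof}

\subsection{The Rate at Each Depth}
\begin{theorem}\label{thm:depth}
  As $\varepsilon\to0$, we have $n_2(\varepsilon)=\Theta(\varepsilon^{-1})$,
  $n_3(\varepsilon)=\Theta(\varepsilon^{-D-1})$, and
  $n_\ell(\varepsilon)=\exp_{\ell-3}(\Theta(\varepsilon^{-D}))$ for $\ell\ge4$.
  The lower bounds are witnessed by finite trees, hence by terms.
\end{theorem}
\begin{proof}
  Constant factors in $\varepsilon$ are again harmless.

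  \emph{Lower bounds.} For $\ell=2$, take $c/\varepsilon$ points which are
  $\varepsilon$-separated on a segment in some $V_a$. On this segment, each
  $\pair\cdot s$ with $|s|\le n$ is a polynomial of degree at most $n$ in one
  parameter. Apply Lemma~\ref{lem:radon} to the first $n$ powers of the
  parameter.

  For $\ell=3$, only the resource terms of depth at most $3$ with shapes in
  $\Sigma$ matter. Let $u$ range over those of depth at most $2$. For all
  $\theta>0$,
  \[
    F(\theta):=\sum_ue^{-\theta|u|}\le|\Sigma|\,e^{-\theta}(1-e^{-\theta})^{-D}\le C\theta^{-D}.
  \]
  The number of relevant terms of size at most $n$ is therefore at most
  \[
    |\Sigma|\,e^{\theta n}\prod_u(1-e^{-\theta|u|})^{-m}
    =|\Sigma|\,e^{\theta n+m\sum_{k\ge1}F(k\theta)/k}
    \le|\Sigma|\,e^{\theta n+C\theta^{-D}}.
  \]
  For $\theta=n^{-1/(D+1)}$ this is $2^{O(n^{D/(D+1)})}$. When
  $n\le c\varepsilon^{-D-1}$, Lemma~\ref{lem:radon} thus applies to the
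  separated subset of $\VPBT_3$ given by Lemma~\ref{lem:entropy}.

  For $\ell\ge4$, apply Lemma~\ref{lem:code}(2), with the largest admissible
  $h$, to the separated subset of $\VPBT_{\ell-1}$ given by
  Lemma~\ref{lem:entropy}. A term of size at most $h$ has bags of at most $h$
  elements.

  \emph{Upper bound for $\ell\ge4$.} Choose $\varepsilon$-nets of the spaces
  $\VPBT_i^\bot$ for $i<\ell$, each with at most
  $R=\exp_{\ell-3}(C\varepsilon^{-D})$ points. Start from the trivial sampler
  on $\{\bot\}$, and apply Lemma~\ref{lem:step} $\ell$ times, with $H=\Sigma$
  and $k=\lceil\sigma^2R/\varepsilon^2\rceil$. After each round but the last,
  replace every output with a nearest point of the net. This keeps the number
  of outputs at most $R$ and does not increase the degree. We obtain a sampler
  on $\VPBT_\ell^\bot$ with error at most $2\ell\varepsilon$ and degree
  $(R/\varepsilon)^{O(1)}$, and Lemma~\ref{lem:use} concludes.

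  \emph{Upper bounds for $\ell=2,3$.} Take one copy of the $\psi_{i,z}$ on each
  $V_a$, and add the indicator $1-\sum_a\pair\cdot{a^\emptyset}$ of $\bot$.
  This is a partition of unity on $\VPBT_2^\bot$ with $Q_i=O(2^{iD})$ members.
  For $T\in\PBT_2$, let $p_i(T)$ be the probability vector of their
  expectations. Its entries have the form $c_0+\sum_uc_u\pair Tu$ with
  $|u|=O(2^i)$. Let $\varepsilon=2^{-I}$ and $p=(p_0,\dots,p_I)$, and put
  $\Delta(p,p')=\sum_{i\le I}2^{-i}\|p_i-p'_i\|_1$.

  A $1$-Lipschitz function on $\VPBT_2^\bot$ vanishing at $\bot$ extends from
  each $V_a$ to a $C$-Lipschitz function on $[-1,1]^D$ bounded by $1$. So
  duality and Lemma~\ref{lem:scales} give
  \begin{equation}\label{eq:scales}
    \kappa(T,U)\le C\bigl(\Delta(p(T),p(U))+\varepsilon\bigr)
    \qquad\text{for all }T,U\in\PBT_2.
  \end{equation}
  This proves $n_2(\varepsilon)=O(1/\varepsilon)$.

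  Now fix a finite $Y\subseteq\PBT_2$ such that $p(Y)$ is an $\varepsilon$-net
  of $p(\PBT_2)$ for $\Delta$. Given $T$, apply Lemma~\ref{lem:simplex}
  independently to each $p_i(T)$, with $L_i=\lceil2^{3(I-i)/2}\rceil$, to
  obtain $\hat p$. Let $\hat T\in Y$ minimise $\Delta(p(\hat T),\hat p)$, ties
  being broken in a fixed order. Then
  $\Delta(p(T),p(\hat T))\le2\Delta(p(T),\hat p)+\varepsilon$, and
  \eqref{eq:scales} gives
  \[
    \Ex\,\kappa(T,\hat T)\le C\Bigl(\varepsilon+\sum_{i\le I}2^{-i}/L_i\Bigr)=O(\varepsilon).
  \]
  The probability of each value of $\hat T$ is a polynomial in $p(T)$, of
  degree at most $Q_iL_i$ in $p_i(T)$. Apply this construction independently to
  the arguments of an element of $\VPBT_3$, and expand the products as in
  Lemma~\ref{lem:step}. We get a sampler on $\VPBT_3^\bot$ with error
  $O(\varepsilon)$ and degree at most
  \[
    C\sum_{i\le I}2^iQ_iL_i\le C\,2^{I(D+1)}\sum_{i\le I}2^{-(I-i)(D-1/2)}
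    =O(\varepsilon^{-D-1}).
  \]
  Lemma~\ref{lem:use} concludes.
\end{proof}

\section{Arbitrary Terms}\label{sec:main}
We now allow all shapes and all depths, and we return to the distance $d$.

\subsection{The Upper Bound}
The number of available shapes grows as we go under abstractions. To get the
right height for the tower, we must check that an abstraction costs at least as
much as the variable it provides is worth. Let $G(x)=2^{x^5}$ and
\[
  B(f,0)=2f+16,\qquad B(f,1)=2f+18,\qquad B(f,r+2)=G(B(f,r)).
\]
The function $G$ is increasing, and $G(x)\ge256x$ for $x\ge16$. An induction on
$r$, starting from $r=0,1$, gives
\begin{equation}\label{eq:B}
  B(f,r)\le B(f+1,r)\le B(f,r+1),\qquad
  B(f,r)\ge\max\bigl(16^r,(r+2)^2,f+r+2\bigr).
\end{equation}

\begin{lemma}\label{lem:sampler}
  For all $f,r\ge0$, the set consisting of $\bot$ and all value trees over $f$
  variables has a sampler with error at most $(2-2^{-r})2^{-r}$, whose number
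  of outputs, degree and norm are at most $B(f,r)$.
\end{lemma}
\begin{proof}
  We use induction on $r$, for all $f$ at once. Let $H$ be the set of the
  shapes $(n,y,m)$ of size at most $r$ with $y<f+n$. A value tree over $f$
  variables with any other shape is within $2^{-r-1}$ of $\bot$, so it may be
  sent to $\bot$. If $r\le1$, then $H$ consists of at most $f$ variables.
  Sending each to itself gives at most $f+1$ outputs, degree at most $1$ and
  norm at most $2f+1$.

  Let $r\ge2$ and $Y=B(f,r-2)$. By~\eqref{eq:B}, we have $r^2\le Y$ and
  $|H|\le r^2(f+r)\le Y^2$. For $a=(n,y,m)\in H$ with $m\ge1$, put $r'=r-|a|$,
  so that $r'+n\le r-2$. Let $K^a$ be the sampler for $(f+n,r')$. Its three
  parameters are at most $B(f+n,r')\le B(f,r'+n)\le Y$. Apply
  Lemma~\ref{lem:step} with $\sigma=r$, $R=S=A=Y$ and $k=Y^3$. We have
  \[
    \tfrac\sigma2\sqrt{R/k}=\tfrac r{2Y}\le\tfrac12Y^{-1/2}\le\tfrac12\,4^{-r'}.
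  \]
  The error on trees of shape $a$ is therefore at most
  \[
    2^{-|a|}\bigl((2-2^{-r'})2^{-r'}+\tfrac12\,4^{-r'}\bigr)
    =(2-2^{-r'-1})2^{-r}\le(2-2^{-r})2^{-r}.
  \]
  Since $k\sigma\le Y^4$ and $Y\ge16$, the three new parameters are at most
  $1+2Y^{2+Y^4}\le G(Y)=B(f,r)$.
\end{proof}

\begin{proposition}\label{prop:upper}
  If $M$ and $N$ have at most $f$ free variables altogether, then
  \[ d(M,N)\le4^{\,9+\log^*f-\log^*(1/\delta(M,N))}. \]
\end{proposition}
\begin{proof}
  Write $\delta=\delta(M,N)$, $p=\log^*f$ and $B_j=B(f,2j)$. Apply
  Lemma~\ref{lem:use} to $\pbt_\ell(M)$ and $\pbt_\ell(N)$, with the sampler of
  Lemma~\ref{lem:sampler} for $r=2j$. Using~\eqref{eq:coef}, and taking the
  supremum over $\ell$, we get
  \[ d(M,N)\le4\cdot4^{-j}+B_j\cdot B_j!\cdot2^{B_j}\,\delta. \]
  Since $4^j\le B_j$, we have
  $4^jB_j\cdot B_j!\cdot2^{B_j}\le G(B_j)=B_{j+1}$. So
  $d(M,N)\le5\cdot4^{-j}$ as soon as $1/\delta\ge B_{j+1}$.

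  The numbers $z_j=6B_j^5$ satisfy $z_{j+1}\le2^{z_j}$. With
  $x=\tow(p)\ge\max(1,f)$, we have
  $z_0\le6(18x)^5\le2^{29x}\le\exp_5(x)$. Hence
  $B_{j+1}\le z_{j+1}\le\tow(p+j+6)$.

  If $\delta=0$, every $j$ is allowed, and $d(M,N)=0$. Otherwise let
  $L=\log^*(1/\delta)$. If $L<p+7$, the claim follows from $d\le1$. If
  $L\ge p+7$, then $1/\delta>\tow(L-1)$, so we may take $j=L-p-7$.
\end{proof}

\subsection{Optimality}
\begin{proposition}\label{prop:lower}
  Let $f,j\ge0$ and $p_0=\max(2,\log^*f-3)$. There are terms $M$ and $N$, with
  at most $f$ free variables altogether, such that
  $d(M,N)\ge2^{-260}\,4^{-j}$, while $\tnf M_s=\tnf N_s$ for every $s$ whose
  bags have at most $\tow(p_0+j)$ elements. They contain no $\beta$-redex, and
  all their choices are fair.
\end{proposition}
\begin{proof}
  Let $h_i=\tow(p_0+i)$. These are powers of two with $h_0\ge4$, and
  $\prod_i(1-1/h_i)\ge1-\sum_i1/h_i\ge\frac12$. The first $h_0^4$ variables
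  form a $\frac12$-separated set of value trees. Apply Lemma~\ref{lem:code}(1)
  $j$ times with the shape $(0,0,1)$, whose weight is $\frac14$. This gives
  $h_j^4$ finite value trees over $h_0^4$ variables, at mutual distance at
  least $\frac12\,4^{-j}\prod_{i<j}(1-1/h_i)$.

  We then apply Lemma~\ref{lem:code}(2) once, with $h=h_j$. If $\log^*f\ge5$,
  then $f>\tow(p_0+2)\ge h_0^4$, and we use the same shape. Otherwise
  $h_0^4=256$, and we use the shape $(256,0,1)$, which binds all the variables
  and has weight $2^{-258}$. In both cases we get two finite trees over $f$
  variables, at distance at least $2^{-260}\,4^{-j}$, which agree on the
  required terms. Every distribution in them is uniform on a set of value trees
  whose cardinality is a power of two, so it can be written with fair choices.
  Theorem~\ref{thm:comm} concludes.
\end{proof}

The two bounds match, which gives our main theorem.

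\begin{theorem}\label{thm:main}
  All probabilistic $\lambda$-terms satisfy $\delta(M,N)\le d(M,N)$, with
  equality for pure terms. Conversely, for $f\ge0$ and $\varepsilon\in[0,1]$,
  let $\omega_f(\varepsilon)$ be the supremum of $d(M,N)$ over the pairs of
  terms with at most $f$ free variables altogether and
  $\delta(M,N)\le\varepsilon$. There are absolute constants $c,C>0$ such that
  \[
    c\,\min\bigl(1,4^{\,\log^*f-\log^*(1/\varepsilon)}\bigr)
    \;\le\;\omega_f(\varepsilon)\;\le\;
    C\,\min\bigl(1,4^{\,\log^*f-\log^*(1/\varepsilon)}\bigr).
  \]
  For $\varepsilon=1/n$, the same estimates hold if the condition on $\delta$
  is replaced by the equality of the coefficients of all resource terms of size
  at most $n$, or of all those whose bags have at most $n$ elements.
\end{theorem}
\begin{proof}
  The first claim is Proposition~\ref{prop:easy}. Equality for bags of at most
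  $n$ elements implies equality up to size $n$. This in turn implies
  $\delta\le2^{-n}\le1/n$, because coefficients lie in $[0,1]$. All the upper
  bounds thus follow from Proposition~\ref{prop:upper} and $d\le1$. The lower
  bound is trivial for $\varepsilon=0$. For $\varepsilon>0$, use
  Proposition~\ref{prop:lower} with
  $j=\max(0,\log^*(1/\varepsilon)-\log^*f+3)$. Then
  $\tow(p_0+j)\ge1/\varepsilon$, so the resulting terms satisfy each of the
  three conditions.
\end{proof}

The case $\varepsilon=0$ is the main theorem of~\cite{DL19}, obtained here
without the testing theorem of~\cite{BMOW05}.

\begin{remark}
  No other barycentric semantics can do better. Take any $n$ real functions
  $\phi$ on terms such that $\phi(M\oplus_pN)=p\,\phi(M)+(1-p)\,\phi(N)$. In
  the proof of Proposition~\ref{prop:lower}, choose the least $j$ with
  $h_j\ge n$, and use Lemma~\ref{lem:code}(1) in the last step too. This gives
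  a separated set of more than $n+1$ finite value trees. Write each as a term
  and apply Lemma~\ref{lem:radon}. We obtain two terms on which all $n$
  functions agree, at B\"ohm distance at least
  $c\min(1,4^{\log^*f-\log^*n})$.
\end{remark}

\section{Conclusion}
We have measured how much of the Taylor normal form of a probabilistic term is
needed to recover its B\"ohm tree. The correspondence of Dal Lago and Leventis
is uniformly continuous in both directions, once the number of free variables
is bounded. It is an isometry on pure terms, while fair choice alone makes the
cost of inverting it non-elementary. The trees responsible for this are
necessarily very large, since finite trees are separated by resource terms of
linear size.

We made no attempt to optimise the absolute constants in
Theorem~\ref{thm:main}, or those inside the exponentials in
Theorem~\ref{thm:depth}. Our distances also distinguish $\eta$-equivalent
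terms. It would be interesting to find the corresponding rates for the
extensional trees of~\cite{L18}, and thereby quantitative versions of the full
abstraction theorems of~\cite{CP18,LP19}.

\end{document}
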